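\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{The emergence of cores in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $s$-core of a random uniform hypergraph whose edges appear independently, with arbitrary probabilities and bounded expected degrees. We prove that the core is described by the associated branching process as soon as sets of logarithmic size are sparse. No symmetry, limit kernel or global expansion is required. As a consequence we determine the threshold and the size of the $s$-core of $H^k(n,p)$ with respect to $\ell$-degrees, which answers a question of Cooley, Kang and Person. We also show that the threshold of Pittel, Spencer and Wormald is valid for percolation on the hypercube and on every $D$-regular graph on $N$ vertices with $D/\log N\to\infty$, and that this condition on $D$ is best possible.

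The main tool is a \emph{stability lemma}, which controls the peeling process for all time by means of a rule of bounded range.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cores in random graphs}
The \emph{$s$-core} of a graph or hypergraph is its largest subhypergraph of minimum degree at least $s$. It is obtained by \emph{peeling}, that is, by repeatedly deleting vertices of degree less than $s$ together with their edges. Pittel, Spencer and Wormald~\cite{PSW} located the threshold at which the $s$-core of $G(n,p)$ appears, and Molloy~\cite{Mo} did the same for the binomial random $r$-uniform hypergraph $H^r(n,p)$.

Write $\psi_j(\lambda):=\Pr(\Po(\lambda)\ge j)$. For $r,s\ge2$ with $(r,s)\ne(2,2)$ let
\[
c_{r,s}:=\min_{\lambda>0}\frac{\lambda}{\psi_{s-1}(\lambda)^{r-1}} .
\]
Since $\lambda\psi_{s-1}'(\lambda)/\psi_{s-1}(\lambda)$ decreases strictly from $s-1$ to $0$, the function being minimised first decreases and then increases. For $c>c_{r,s}$ let $\lambda(c)$ be the larger point at which it equals $c$, and put $\theta(c):=\psi_s(\lambda(c))$. Both are continuous in $c$. We abbreviate ``with probability tending to one'' to a.a.s.

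\begin{theorem}[\cite{PSW,Mo}]\label{thm:old}
Let $p=c/\binom{n-1}{r-1}$. Then a.a.s.\ the $s$-core of $H^r(n,p)$ is empty if $c<c_{r,s}$, and has $(\theta(c)+o(1))n$ vertices if $c>c_{r,s}$.
\end{theorem}

Other proofs were given by Kim~\cite{Kim} and, for graphs, by Janson and Luczak~\cite{JL}. Riordan~\cite{Ri} gave a proof by branching processes which extends to inhomogeneous random graphs defined by a kernel. Bayraktar, Chakraborty and Zhang~\cite{BCZ} treated percolation on convergent sequences of dense graphs. All of these arguments use either exchangeable vertices or a limit kernel.

\subsection{Cores in random hypergraphs}
Let $1\le\ell<k$. The degree of an $\ell$-set in a $k$-uniform hypergraph is the number of edges containing it. The \emph{$(\ell,s)$-core} is the largest subhypergraph in which every $\ell$-set has degree $0$ or at least $s$. Thus minimum degree is taken over the $\ell$-sets that lie in some edge, which is the convention that makes the core unique.

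Cooley, Kang and Person~\cite{CKP} determined when a giant $\ell$-tuple-connected component appears in $H^k(n,p)$, and its size was found by Cooley, Kang and Koch~\cite{CKK}. The paper~\cite{CKP} ends by asking when cores appear for $\ell\ge2$. The case $(\ell,s)=(k-1,2)$ is the collapsibility problem for random simplicial complexes. It was solved by Aronshtam, Linial, \L uczak and Meshulam~\cite{ALLM} together with Aronshtam and Linial~\cite{AL}. We answer the question in all cases.

\begin{theorem}\label{thm:ell}
Let $1\le \ell<k$ and $s\ge2$ with $(k,s)\ne(2,2)$. Put $r=\binom k\ell$ and $p=c\,(k-\ell)!\,n^{\ell-k}$, where $c>0$ is constant.
\begin{enumerate}
\item[(a)] If $c<c_{r,s}$ and $(\ell,s)\ne(k-1,2)$, then a.a.s.\ the $(\ell,s)$-core of $H^k(n,p)$ is empty.
\item[(b)] If $c>c_{r,s}$, then a.a.s.\ its edges cover $(\theta(c)+o(1))\binom n\ell$ of the $\ell$-sets.
\end{enumerate}
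\end{theorem}

The exception in (a) is needed, because copies of $K^k_{k+1}$ then occur with probability bounded away from zero. In that case Theorem~\ref{thm:host}(a) below still shows that the core is small.

\subsection{Intuition: what does the branching process predict?}
Theorem~\ref{thm:ell} is an instance of a general law. Let $V$ be a set of $N\to\infty$ vertices, and let $H$ contain each $r$-set $e\subseteq V$ independently with probability $p_e$. We call $H$ \emph{locally sparse} if, for a constant $C\ge1$ and some $\xi=\xi(N)\to0$,
\begin{align}
\sum_{e\ni v}p_e&\le C &&\text{for all } v\in V,\label{eq:deg}\\
\sum_{e\colon |e\cap S|\ge2}p_e&\le \xi|S| &&\text{for all } S\subseteq V \text{ with } |S|\le\log N.\label{eq:sparse}
\end{align}
For graphs, \eqref{eq:sparse} holds whenever $\max_e p_e=o(1/\log N)$.

Suppose that each vertex $u$, when granted one edge for free, survives peeling with probability $x_u$. If the neighbours of $v$ behaved independently, then the number of edges supporting $v$ would be approximately Poisson with mean
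\[
\lambda_v(x):=\sum_{e\ni v}p_e\prod_{u\in e\setminus\{v\}}x_u .
\]
So $x$ should be the largest fixed point of the monotone map $\Phi(x)_v:=\psi_{s-1}(\lambda_v(x))$, and $v$ should lie in the core with probability $\psi_s(\lambda_v(x))$.

This fixed point can jump under an arbitrarily small perturbation, so some slack is unavoidable. For real $\eps$, let $x^\eps$ be the largest fixed point in $[0,1]^V$ of the map $x\mapsto\Phi(x)+\eps$, truncated to $[0,1]$ in each coordinate. By monotonicity it exists and dominates every $x$ that lies below its own image. Put $\theta^\eps_v:=\psi_s(\lambda_v(x^\eps))$. Our main result confirms the prediction.

\begin{theorem}\label{thm:main}
Fix $r,s\ge2$ and $\eps\in(0,1)$, and let $H$ be locally sparse. Then, uniformly in $v$,
\[
\theta_v^{-\eps}-o(1)\le\Pr(v\text{ lies in the $s$-core of }H)\le\theta_v^{\eps}+o(1).
\]
If $U\subseteq V$ is deterministic and $|U|\to\infty$, then a.a.s.\ the number of core vertices in $U$ lies between $\sum_{v\in U}\theta_v^{-\eps}-o(|U|)$ and $\sum_{v\in U}\theta_v^{\eps}+o(|U|)$.
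\end{theorem}

For $s\ge3$ the slack can be moved into the edge probabilities. Let $x[a]$ be the largest solution of $x_v=\psi_{s-1}(a\lambda_v(x))$, and put $\theta_v[a]:=\psi_s(a\lambda_v(x[a]))$.

\begin{corollary}\label{cor:mult}
For $s\ge3$ and fixed $\delta\in(0,1)$, Theorem~\ref{thm:main} holds with $\theta_v[1-\delta]$ and $\theta_v[1+\delta]$ in place of $\theta_v^{-\eps}$ and $\theta_v^{\eps}$.
\end{corollary}

Local convergence describes only boundedly many rounds of peeling, and in this generality it gives neither bound. The iteration of $\Phi$ may need a number of rounds that is polynomial in $N$, and a rare local accident might start a cascade that destroys the whole core. The stability lemma (Lemma~\ref{lem:stab}) deals with both problems.

\subsection{Percolation on a host hypergraph}
Let $\cH_p$ be obtained from a hypergraph $\cH$ by keeping each edge independently with probability $p$.

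\begin{theorem}\label{thm:host}
Let $r,s\ge2$ with $(r,s)\ne(2,2)$, and let $\cH$ be $r$-uniform on $N$ vertices. Let $D\to\infty$, and let $p=c/D$ with $c>0$ constant. Suppose that, uniformly over sets $S$ of at most $\log N$ vertices, only $o(D|S|)$ edges have two or more vertices in $S$. Then a.a.s.\ the $s$-core of $\cH_p$ has the following properties.
\begin{enumerate}
\item[(a)] If all degrees are $(1+o(1))D$ and $c<c_{r,s}$, it has $o(N)$ vertices and each of its components has at most $\log N$ edges.
\item[(b)] If all degrees are $(1+o(1))D$ and $c>c_{r,s}$, it has $(\theta(c)+o(1))N$ vertices.
\item[(c)] If all degrees are at least $D$ and $c>c_{r,s}$, it has at least $(\theta(c)-o(1))N$ vertices.
\end{enumerate}
\end{theorem}

Every graph satisfies the hypothesis on small sets if $D/\log N\to\infty$. So does the $D$-dimensional hypercube, in which $S$ spans at most $\frac12|S|\log_2|S|$ edges. By the expander mixing lemma, so does every $D$-regular graph with second eigenvalue $o(D)$. Thus, for example, a linear-sized $3$-core appears in the hypercube at $p=c_{2,3}/D\approx 3.35/D$. Small-set conditions of this kind have been used for the giant component by Diskin and Krivelevich~\cite{DK}.

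The logarithm marks the true limit of this universality.

\begin{theorem}\label{thm:sharp}
For every $s\ge3$ and $K>0$ there are a constant $c>c_{2,s}$ and connected vertex-transitive $D$-regular graphs $G$ on $N\to\infty$ vertices, with $D\ge K\log N$, such that a.a.s.\ the $s$-core of $G_{c/D}$ has $o(N)$ vertices.
\end{theorem}

Several of our ingredients have predecessors. Certifying the core by a robust local property is Riordan's idea~\cite{Ri}. The description of the core by messages is known as warning propagation, see~\cite{Sk}, and its behaviour near a stable fixed point is studied in~\cite{CLR}. The reduction to witnesses of intermediate size goes back to Aizenman and Lebowitz~\cite{AiLe}. Theorem~\ref{thm:sharp} uses the cut-off line method of~\cite{Kim,JL} and a travelling front of the kind known from spatial coupling~\cite{KRU,HMU}. The main new step is the construction of a local rule that is stable without any assumption on the fixed points of $\Phi$.

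\section{Exploration of locally sparse hypergraphs}

Throughout this section $H$ is locally sparse. Note that $p_e\le2\xi$ for all $e$. For every constant $C'$, condition~\eqref{eq:sparse} extends to sets of size at most $C'\log N$ with $O(\xi)$ in place of $\xi$. To see this, split the set into parts of size at most $\frac12\log N$ and apply~\eqref{eq:sparse} to all unions of two parts.

\subsection{Exploration algorithm}
Two vertices are \emph{adjacent} if they lie in a common edge of $H$, and a vertex set is \emph{connected} if it induces a connected graph under this relation. For a connected set $S$, let $e(S)$ be the number of edges of $H$ meeting $S$. Let $\nu(S)$ be the cycle rank of the vertex--edge incidence graph of these edges.

\begin{lemma}\label{lem:search}
Let $v\in V$.
\begin{enumerate}
\item[(a)] Let $C_1\ge 2^re^2C$ and $m\ge1$ be integers. The probability that some connected $S\ni v$ has $|S|\le m$ and $e(S)\ge C_1m$ is at most $e^{-C_1m}$.
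\item[(b)] Fix $\delta,C'>0$. There is $\xi'=o(1)$ such that, for $1\le L\le C'\log N$, the probability that some connected $S\ni v$ has $e(S)\le L$ and $\nu(S)>\delta L$ is at most $(\xi')^L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a string of $rL$ bits, called the \emph{guide}. Initially $v$ is seen and is in a queue. We repeatedly take a vertex from the queue and query, one at a time, all unqueried $r$-sets containing it. When an edge is found, each of its unseen vertices becomes seen, and joins the queue if the next bit of the guide is $1$. We stop when $L$ edges have been found or the queue is empty. For every connected $S\ni v$ there is a guide that queues precisely the seen vertices of $S$, and it finds $\min\{L,e(S)\}$ edges.

If the success probabilities of some adaptively chosen queries always sum to at most $a$, then at least $j\ge a$ of them succeed with probability at most $(ea/j)^j$. This is the usual exponential supermartingale bound.

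For (a), take $L=C_1m$ and also stop once $m$ vertices have been processed. Then $a\le Cm$, and a union bound over guides gives $(2^reC/C_1)^L\le e^{-L}$.

For (b), consider the queries that contain at least two seen vertices. At most $rL$ vertices are ever seen, so here $a=O(\xi L)$. Only these queries can increase the cycle rank, each by less than $r$. The union bound gives $2^{rL}(O(\xi)/\delta)^{\delta L/r}$.
\end{proof}

Applying (a) to all sizes from $m$ upwards gives the following statement, outside an event of probability $2e^{-C_1m}$.
\begin{equation}\label{eq:growth}
\parbox{0.86\textwidth}{For all $m'\ge m$ and $R\ge 0$, and every connected $S\ni v$ with $|S|\le m'$, the vertices within distance $R$ of $S$ meet at most $(rC_1)^{R+1}m'$ edges.}
\end{equation}
In particular, the size of a ball of fixed radius has bounded second moment.

\subsection{Two trees}
We use rooted hypertrees whose \emph{nodes} have types in $V$ and whose edges have types in $\binom Vr$. A child edge of type $f$ at a node of type $u\in f$ carries one child of each type in $f\setminus\{u\}$. Each node $\alpha$ also has a \emph{mark} $\omega(\alpha)\in[0,1]$.

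In the \emph{Poisson tree} $\cT_v$ the root has type $v$. A node of type $u$ has $\Po(p_f)$ child edges of type $f$ for each $f\ni u$, and marks are uniform. All these choices are independent.

In the \emph{cover} $\cU_v$ the root has type $v$. A node of type $u$ has one child edge for every edge of $H$ containing $u$, except for the type of its parent edge. We give the vertices of $H$ independent uniform marks, and each node inherits the mark of its type.

A finite set $X$ of nodes is \emph{initial} if it contains the root and is closed under taking parents. It is \emph{simple} if moreover its nodes have distinct types and their child edges have distinct types. The \emph{pattern} of $X$ records $X$, the child edges of its nodes, and all their types. We write $S(X)$ for the set of types of the nodes of $X$.

\begin{lemma}\label{lem:unfold}
Let $X\subseteq X^+$ be initial sets in $\cU_v$, with $X$ simple. Then there is a simple set $Y$ with $X\subseteq Y\subseteq X^+$ such that at most $2\nu(S(X^+))$ nodes of $X^+\setminus Y$ have their parent in $Y$.
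\end{lemma}

\begin{proof}
Choose $Y$ maximal. Let $T$ consist of $Y$, the child edges of its nodes and their children. The edges of $T$ correspond to distinct edges of $H$. Hence the number of nodes of $T$ exceeds the number of their types by the cycle rank of these edges, which is at most $\nu(S(X^+))$. So at most $2\nu(S(X^+))$ nodes of $T$ have a repeated type.

Let $\beta\in X^+\setminus Y$ have its parent in $Y$. By maximality, either $\beta$ has the type of a node of $Y$, or a child edge of $\beta$ has the type of an edge of $T$. In the latter case that edge is not the parent edge of $\beta$. In both cases the type of $\beta$ is repeated in $T$.
\end{proof}

\subsection{Coupling}

\begin{lemma}\label{lem:couple}
Fix $C'$. Uniformly over simple patterns with at most $L$ edges, where $1\le L\le C'\log N$, the probability that $\cU_v$ has an initial set with this pattern is at most $e^{o(L)}$ times the corresponding probability for $\cT_v$. Given the pattern, the marks on this set are independent and uniform in both trees.
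\end{lemma}

\begin{proof}
Let $S$ be the set of types of the initial set and $B$ the set of edge types. The probability for $\cT_v$ is
\[
\prod_{f\in B}p_f\cdot\exp\Big(-\sum_f|f\cap S|\,p_f\Big).
\]
For $\cU_v$, all members of $B$ must be present and all other $r$-sets meeting $S$ must be absent. This has probability at most
\[
\prod_{f\in B}p_f\cdot\exp\Big(2\xi L-\sum_{f\cap S\ne\emptyset}p_f\Big).
\]
As $|S|\le rL$, the two exponents differ by $O(\xi L)$. The statement about marks holds because the types are distinct.
\end{proof}

\begin{corollary}\label{cor:local}
For fixed $R$ and uniformly in $v$, the first $R$ generations of $\cU_v$ a.a.s.\ form a simple set. With their types and marks, they are within total variation distance $o(1)$ of the first $R$ generations of $\cT_v$.
\end{corollary}

\begin{proof}
By~\eqref{eq:growth}, the ball of radius $R$ meets at most $L$ edges with probability as close to $1$ as we wish, if $L$ is a large constant. By Lemma~\ref{lem:search}(b) we may also assume that its cycle rank is zero. Lemma~\ref{lem:unfold} then shows that the first $R$ generations are simple. Now apply Lemma~\ref{lem:couple}.
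\end{proof}

\section{Before the phase transition}

\begin{proof}[Proof of Theorem~\ref{thm:host}(a)]
The hypergraph $H=\cH_p$ is locally sparse. Let $x_0=1$ and $x_{i+1}=\psi_{s-1}(cx_i^{r-1})$. Since $c<c_{r,s}$, this recursion has no positive fixed point, so $x_i\downarrow0$.

Fix a large $R$. Let $E_u$ be the event that $H$ contains a hypertree rooted at $u$ in which $u$ has one child edge and every vertex in generations $1,\dots,R$ has $s-1$ child edges. If $E_u$ holds, or if $u$ lies in the core, then $\cU_u$ contains such a hypertree. By Corollary~\ref{cor:local}, both events have probability at most $2cx_R$ for large $N$. As $R$ is arbitrary, the core a.a.s.\ has $o(N)$ vertices.

Put $M=\lceil\log N\rceil$ and suppose that $B$ is a connected set of $M$ core edges. Let $S$ consist of the vertices within distance $R+1$ of $V(B)$. By~\eqref{eq:growth}, Lemma~\ref{lem:search}(b) and a union bound over $v$, a.a.s.\ $\nu:=\nu(S)\le M/16$ for every such $B$. We have $|V(B)|\ge(r-1)M-\nu$, so at most $(M+\nu)/(s-1)$ vertices have degree $s$ or more in $B$. Since $r-1-\frac1{s-1}\ge\frac12$, at least $M/2-2\nu$ vertices of $B$ lie in a core edge outside $B$.

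Extend a spanning tree of the incidence graph of $B$ to a spanning tree of the incidence graph of all edges meeting $S$. Deleting the members of $B$ leaves one subtree for each $u\in V(B)$. At most $2\nu$ of these subtrees contain an end of an incidence that is not in the spanning tree. Each of the others is a hypertree, and it contains all edges outside $B$ at those of its vertices that lie in $S$. So it certifies $E_u$ whenever $u$ lies in a core edge outside $B$.

Thus $B\subseteq E(H)$ and at least $M/4$ of the events $E_u$ occur on disjoint sets of edges. The host has at most $N(2erD)^M$ connected sets of $M$ edges. By the van den Berg--Kesten inequality~\cite{BK}, increasing events occur disjointly with probability at most the product of their probabilities. The probability in question is therefore at most
\[
N(2erc)^M\,2^{rM}(2cx_R)^{M/4},
\]
which is $o(1)$ if $R$ is large.
\end{proof}

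\begin{proof}[Proof of Theorem~\ref{thm:ell}(a)]
As in~\cite{CKP}, let $\cH$ have vertex set $\binom{[n]}\ell$ and an edge $\binom e\ell$ for each $k$-set $e$. Its degrees are $(1+o(1))D$ with $D=n^{k-\ell}/(k-\ell)!$, and any two of its vertices lie in $O(D/n)$ edges. So Theorem~\ref{thm:host} applies, and the $s$-core of $\cH_p$ is the $(\ell,s)$-core of $H^k(n,p)$. It remains to rule out subhypergraphs with $1\le f\le \ell\log n$ edges in which every $\ell$-set has degree $0$ or at least $s$.

Let $v$ be a vertex of an edge $e$ of such a subhypergraph, and let $e_1,\dots,e_d$ be its other edges at $v$. Put $j=\min\{d,\ell-1\}$. Some $\ell$-subset of $e$ contains $v$ and a vertex of $e\setminus e_i$ for each $i\le j$. It lies in at least $s-1$ of $e_{j+1},\dots,e_d$, so $d\ge\ell+s-2$. Hence the subhypergraph has at most $kf/(\ell+s-1)$ vertices. Now
\[
(\ell+s-1)(k-\ell)-k=\ell(k-\ell-1)+(s-2)(k-\ell)>0,
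\]
so this is $(k-\ell-a)f$ for a constant $a>0$. The expected number of such subhypergraphs is at most $\sum_{f\ge1}\big(O(\log^kn)\,n^{-a}\big)^f=o(1)$.
\end{proof}

\section{After the phase transition}

\subsection{Messages}
For $u\in e\in E(H)$ put $\mu_t(u,e):=1$ if $t\le0$. Say that $e$ \emph{supports} $u$ at time $t$ if $\mu_t(w,e)=1$ for all $w\in e\setminus\{u\}$. For $t\ge1$, let $\mu_t(u,e)$ be the indicator that at least $s-1$ edges other than $e$ support $u$ at time $t-1$. The messages are non-increasing in $t$, so they have stopped changing by time $t_*:=N^{r+1}$.

A vertex lies in the core if and only if at least $s$ edges support it at time $t_*$. Indeed, by induction all messages on core edges equal $1$. Conversely, let $e$ be one of at least $s$ edges supporting $u$ at time $t_*$. Then all messages on $e$ equal $1$, so every vertex of $e$ is supported by $e$ and by $s-1$ further edges. Such edges therefore form a subhypergraph of minimum degree at least $s$.

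We prove the two bounds of Theorem~\ref{thm:main} together, by working in either of two settings. Each has a monotone rule $F$, which computes a bit at a node from bits at its children, a map $\Psi$, and true values $\tau_t$.
\begin{itemize}
\item In the \emph{lower setting}, $F=1$ if at least $s-1$ child edges have value $1$ at all their children. Here $\Psi=\Phi$ and $\tau_t=\mu_t$.
\item In the \emph{upper setting}, $F=1$ if fewer than $s-1$ child edges have value $0$ at all their children. Here $\Psi(z)=1-\Phi(1-z)$ and $\tau_t=1-\mu_t$.
\end{itemize}
In the Poisson tree, if children of type $w$ carry independent bits of mean $z_w$, then $F$ has mean $\Psi(z)_u$ at a node of type $u$.

An \emph{$\eps$-barrier} is a deterministic sequence $(z_t)_{t\in\mathbb Z}$ in $[0,1]^V$ such that
\begin{equation}\label{eq:barrier}
\Psi(z_{t-1})_u\ge z_t(u)+\eps\qquad\text{whenever } z_t(u)>0 .
\end{equation}
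In the upper setting we also require $z_t=0$ for $t\le0$.

We give the children of the root a common \emph{time}, and let time decrease by one with each further generation. For a node $\alpha$ of type $u$ and time $t$ put $z(\alpha):=z_t(u)$, and call $\alpha$ \emph{active} if $z(\alpha)>0$. In a cover we also put $\tau(\alpha):=\tau_t(u,e)$, where $e$ is the type of the parent edge. In both settings, every active node of a cover satisfies
\begin{equation}\label{eq:true}
\tau(\alpha)\ge F(\tau\text{ on the children of }\alpha),\qquad\text{and}\qquad \tau(\alpha)=1\text{ if }t\le0 .
\end{equation}

\subsection{The stability lemma}

\begin{lemma}[Stability lemma]\label{lem:stab}
Fix $\eps,\eta\in(0,1)$. There is a constant $R$ such that the following holds for large $N$ and every $\eps$-barrier. One can define a bit $A(\alpha)$, determined by the time of $\alpha$ and the first $R$ generations of its marked subtree, with these properties.
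\begin{enumerate}
\item[(i)] In the Poisson tree, a node $\alpha$ of given type and time has $\Pr(A(\alpha)=1)\ge z(\alpha)$.
\item[(ii)] Let $v\in V$, and give the children of the root of $\cU_v$ time $t\le t_*$. With probability at least $1-\eta$, none of these children has $A=1$ and $\tau=0$.
\end{enumerate}
\end{lemma}

\subsubsection{Proof sketch}
We think of $A$ as a cautious local prediction of $\tau$. A wrong prediction can be traced either to a rare local event or to wrong predictions a fixed number of generations further down. Repeating this gives a tree of errors. We choose $A$ so that, in the Poisson tree, the expected number of possible error trees of size $m$ decays exponentially in $m$. An induction on time then shows that only error trees of size $O(\log N)$ need to be excluded, and for those Lemma~\ref{lem:couple} is accurate enough.

\subsubsection{Probabilistic lemmas}
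Here we work in the Poisson tree, and all estimates are uniform over types and times. For random bits $B,B'$ write $P_{10}(B,B'):=\Pr(B=1,B'=0)$, and define $P_{01}$ similarly. For $0<\rho\le1$, call $(B,B')$ \emph{$\rho$-ordered} if $P_{10}\le\rho P_{01}$. Put $c_0:=e^{-C}/s!$.

\begin{lemma}\label{lem:ratio}
Let $\alpha$ be active. Suppose that its children carry $\rho$-ordered pairs $(B,B')$ with $\EE B'\ge z$. Suppose that these pairs are independent of each other and of $\omega(\alpha)$, with laws depending only on the types of the children. For $0<q\le q'\le1$ put $g:=(q'-q)\eps$ and
\[
\tilde B:=\ind[\omega(\alpha)\le q]\,F(B),\qquad \tilde B':=\ind[\omega(\alpha)\le q']\,F(B').
\]
Then $P_{01}(\tilde B,\tilde B')\ge g$, and $(\tilde B,\tilde B')$ is $\rho'$-ordered for
\[
\rho'=\rho\cdot\min\Big\{\frac1{1+g},\ 1-(1-\rho)c_0\,g^{1-1/s}\Big\}.
\]
\end{lemma}

\begin{proof}
Put $b:=P_{01}(F(B),F(B'))$. We first show that
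\begin{equation}\label{eq:swap}
P_{10}(F(B),F(B'))\le\rho\big(b-(1-\rho)c_0b^s\big).
\end{equation}
Passing from $(B,B')$ to $(1-B',1-B)$ preserves $P_{10}$ and $P_{01}$, so it suffices to prove this in the lower setting.

Give each child edge the coordinatewise product of the pairs at its children. Let these children have values $(1,1)$, $(1,0)$, $(0,1)$ with probabilities $o_i$, $d_i$, $u_i$. Then the edge has value $(1,0)$ with probability
\[
\prod_i(o_i+d_i)-\prod_i o_i\le\rho\Big(\prod_i(o_i+u_i)-\prod_i o_i\Big),
\]
and the last bracket is the probability of the value $(0,1)$. So the numbers of child edges with values $(1,1)$, $(1,0)$, $(0,1)$ are independent Poisson variables whose means $a_0,a_-,a_+$ satisfy $a_-\le\rho a_+$ and $a_0+a_-+a_+\le C$.

Let $\pi(h,i,j)$ be their joint mass function. The left side of~\eqref{eq:swap} is the sum of $\pi(h,i,j)$ over all triples with $h+j<s-1\le h+i$, while $b$ is the sum of $\pi(h,j,i)$ over the same triples. For each of them $i>j$ and $\pi(h,i,j)\le\rho^{i-j}\pi(h,j,i)$. For the triple $(0,s,0)$ the factor is at most $\rho^2$, and $\pi(0,0,s)\ge c_0a_+^s\ge c_0b^s$. This proves~\eqref{eq:swap}.

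By~\eqref{eq:barrier} we have $\EE F(B')\ge\eps$. Hence $P_{01}(\tilde B,\tilde B')\ge qb+g$, whereas $P_{10}(\tilde B,\tilde B')$ is $q$ times the left side of~\eqref{eq:swap}. If $b=0$ we are done. Otherwise the ratio $P_{10}/P_{01}$ is at most
\[
\rho\cdot\frac{b}{b+g}\cdot\big(1-(1-\rho)c_0b^{s-1}\big).
\]
The middle factor is at most $1/(1+g)$. If $b\le g^{1/s}$, it is also at most $1-\frac12g^{1-1/s}$. If $b\ge g^{1/s}$, then the last factor is at most $1-(1-\rho)c_0g^{1-1/s}$.
\end{proof}

We now define the prediction. Let $I,J$ be positive integers, to be chosen below, and put
\[
q_j:=1-\frac\eps2+\frac{\eps}{4I}\min\{j-1,I\}\qquad(j\ge1).
\]
At inactive nodes let all $A_j$ be $0$. At active nodes let
\[
A_0(\alpha):=\ind[\omega(\alpha)\le z(\alpha)],\qquad A_j(\alpha):=\ind[\omega(\alpha)\le q_j]\,F(A_{j-1}\text{ on the children}).
\]
Set $A:=A_{I+J}$ and $R:=I+2J$. Induction using~\eqref{eq:barrier} gives
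\begin{equation}\label{eq:mean}
\EE A_j(\alpha)\ge z(\alpha)+\eps/2\qquad\text{for active $\alpha$ and } j\ge1,
\end{equation}
which proves part (i) of the stability lemma.

By~\eqref{eq:mean}, the pair $(A_0,A_1)$ is $(1-\eps/2)$-ordered. Apply Lemma~\ref{lem:ratio} first $I$ times with $g=\eps^2/(4I)$, and afterwards with $g=0$. For every $j\ge I$ we obtain
\begin{equation}\label{eq:nested}
P_{10}(A_j,A_{j+1})\le\rho_I:=\exp\Big(-\frac{\eps c_0}2\,I\Big(\frac{\eps^2}{4I}\Big)^{1-1/s}\Big).
\end{equation}
Crucially, $\rho_I\to0$ as $I\to\infty$. This is the reason for increasing $q_j$ slowly.

Let $\Gamma(\alpha)$ be the set of nodes $J$ generations below $\alpha$. For $K\subseteq\Gamma(\alpha)$, give the nodes of $K$ the value $0$ and the other nodes of $\Gamma(\alpha)$ the value $A$. Compute values upwards, using $F$ at active nodes and $0$ at inactive ones. Let $G_\alpha(K)$ be the resulting value at $\alpha$. Given a further constant $\Delta$, call $K$ \emph{admissible} for $\alpha$ if
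\begin{itemize}
\item $K=\emptyset$ and $|\Gamma(\alpha)|>\Delta$, or
\item $A(\alpha)=1$, $G_\alpha(K)=0$ and all nodes of $K$ are active.
\end{itemize}
This depends only on the set $N(\alpha)$ of nodes at most $R$ generations below $\alpha$, including $\alpha$ itself.

A \emph{witness} at $\alpha$ is a pair $(W,W')$ of finite node sets obtained as follows. First $\alpha$ is generated. Each generated node is placed either in $W'$, or in $W$, and in the latter case the nodes of one of its admissible sets are generated. For $y>0$ put
\[
Z(\alpha):=\sum_{(W,W')}2^{|W|}(y/2)^{|W'|}.
\]

\begin{lemma}\label{lem:witness}
There is $J$ such that, for every sufficiently small $y>0$, we can choose $I$ and $\Delta$ so that $\EE Z(\alpha)\le y$. These choices depend only on $r,s,C,\eps$ and $y$.
\end{lemma}

\begin{proof}
Choose $J$ so that
\[
\sigma:=8Cr\eps^{-2}(1+\eps^2/4)^{1-J}\le\eps/100 .
\]
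The Poisson tree is dominated by a branching process with offspring distribution $(r-1)\Po(C)$, so $\EE\, 2^{|\Gamma(\alpha)|+1}\le Q$ for a constant $Q$. Let $y\le\min\{\eps^2/(8Cr),\eps/(100Q)\}$. Choose $I$ and $\Delta$ with $J\rho_I\le y$ and $Q2^{-\Delta}\le y/100$.

Let $K_y$ contain each node of $\Gamma(\alpha)$ independently with probability $y$. We claim that
\begin{equation}\label{eq:contract}
\Pr\big(A(\alpha)=1,\ G_\alpha(K_y)=0\big)\le\sigma y .
\end{equation}
At a node $i$ generations below $\alpha$, pair $A_{I+J-i}$ with the value used in computing $G_\alpha(K_y)$. The second bit has mean at least $z$, by~\eqref{eq:mean} and~\eqref{eq:barrier}. For $i=J$ we have $P_{10}\le J\rho_I+y\le2y$ by~\eqref{eq:nested}. For $i=J-1$, the value $(1,0)$ requires a child with value $(1,0)$, so $P_{10}\le2Cry$. At an active node of this generation $P_{01}\ge\eps^2/4$, since the mark exceeds $1-\eps/4$ with probability $\eps/4$ and the second bit has mean at least $\eps$. These pairs are therefore $(8Cry/\eps^2)$-ordered. Applying Lemma~\ref{lem:ratio} a further $J-1$ times, with $q=1-\eps/4$ and $q'=1$, gives~\eqref{eq:contract}.

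Put $\Pi:=A(\alpha)\cdot|\{\beta\in\Gamma(\alpha)\colon G_\alpha(\{\beta\})=0\}|$. Considering only the case $|K_y|=1$ in~\eqref{eq:contract}, we obtain $y\,\EE\Pi-y^2\,\EE|\Gamma(\alpha)|^2\le\sigma y$. Hence $\EE\Pi\le\sigma+Qy\le\eps/50$.

We have
\[
Z(\alpha)=\frac y2+2\sum_{K\text{ admissible}}\ \prod_{\beta\in K}Z(\beta).
\]
By induction on the height of the witnesses and monotone convergence, it suffices to bound the expectation of the right side by $y$, assuming that $\EE Z(\beta)\le y$.

The empty set is admissible with probability at most $Q2^{-\Delta}+\sigma y\le y/50$, by~\eqref{eq:contract} and monotonicity. The sets with $|K|\ge2$ contribute at most $Qy^2\le y/100$, as the subtrees of their nodes are independent.

For $K=\{\beta\}$ with $\beta$ active, condition on the type of $\beta$ and on everything outside its marked subtree. This determines $G_\alpha(\{\beta\})$, and makes $A(\alpha)$ a non-decreasing function of $A_I(\beta)$. Let $a\in\{0,1\}$ be the value of this function at $1$. Then $A(\alpha)Z(\beta)$ has conditional mean at most $ay$, while $A(\alpha)$ has conditional mean at least $a\eps/2$ by~\eqref{eq:mean}. So the singletons contribute at most $(2y/\eps)\,\EE\Pi\le y/25$.

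In total we obtain at most $y/2+2\cdot\frac{7}{100}y<y$.
\end{proof}

\subsubsection{Inductive proof}
We now prove part (ii) of the stability lemma. Fix the constants of Lemma~\ref{lem:witness}, with $y$ so small that $2(Cr+2)y\le\eta/2$.

A node of a cover is an \emph{error} if $A=1$ and $\tau=0$. This depends only on its type, the type of its parent edge and its time. By~\eqref{eq:true}, errors have positive time. The \emph{successors} of an error $\alpha$ are the errors in $\Gamma(\alpha)$ if $|\Gamma(\alpha)|\le\Delta$, and otherwise it has none.

The set of successors is admissible. Indeed, if $K$ is the set of all errors in $\Gamma(\alpha)$, then the input to $G_\alpha(K)$ is at most $\tau$. So $G_\alpha(K)\le\tau(\alpha)=0$ by~\eqref{eq:true}.

Let $\alpha_0$ be a child of the root of $\cU_v$ that is an error. Taking successors repeatedly gives a finite \emph{error tree}. For a subtree $W$ of it containing $\alpha_0$, let $X(W)$ consist of the root and $\bigcup_{\alpha\in W}N(\alpha)$. This is an initial set, since $R\ge J$. The \emph{size} of $\alpha_0$ is the largest $|W|$ for which $X(W)$ is simple, or $0$ if there is no such $W$. Let $E(v,t,m)$ be the event that, when the children of the root of $\cU_v$ have time $t$, one of them is an error of size $m$.

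\begin{lemma}\label{lem:size}
Put $M:=\lceil3(r+3)\log N\rceil$. For large $N$, all $v$ and $t$, and $1\le m\le\Delta M$,
\[
\Pr(E(v,t,m))\le(Cr+2)\,y\,(2/3)^m .
\]
\end{lemma}

\begin{proof}
Let $W$ attain the size $m$, and let $W'$ consist of the successors of nodes of $W$ that are not in $W$. Then $(W,W')$ is a witness. Put $X^+:=X(W\cup W')$.

The paths from the root to the nodes of $W\cup W'$ contain at most $3J\Delta m$ nodes, and $S(X^+)$ lies within distance $R$ of their types. Apply~\eqref{eq:growth} with a large constant $C_1$. Outside an event of probability $y2^{-m}$, we get $e(S(X^+))\le C_2m$ for a constant $C_2$. Choose $\delta>0$ with $(y/2)^{-2\delta}\le1.1$. By Lemma~\ref{lem:search}(b), outside a further event of probability $y2^{-m}$ we have $\nu(S(X^+))\le\delta m$.

Apply Lemma~\ref{lem:unfold} to $X(W)\subseteq X^+$, obtaining $Y$. Each $\alpha\in W'$ lies in $X(W)$, but $N(\alpha)\not\subseteq Y$ by the maximality of $W$. So $N(\alpha)$ contains a node outside $Y$ whose parent is in $Y$. No node of $W'$ is an ancestor of another, so these nodes are distinct. Hence $|W'|\le2\delta m$.

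It remains to count witnesses at children of the root for which $|W|=m$, $|W'|\le2\delta m$, and $X(W)$ is simple with at most $C_2m$ edges in its pattern. Whether $(W,W')$ is a witness is determined by this pattern and the marks on $X(W)$. By Lemma~\ref{lem:couple}, the expected number in $\cU_v$ is at most $1.1^m$ times the expected number in $\cT_v$. Each of these witnesses contributes at least $(2/1.1)^m$ to $Z$, and the root has at most $Cr$ children in expectation. By Lemma~\ref{lem:witness}, the expected number in $\cU_v$ is at most $Cry\,(1.21/2)^m$.
\end{proof}

Suppose that for some $v$ and $t\le t_*$ a child $\alpha_0$ of the root is an error of size at least $M$. Choose such an example with $t$ minimal, and let $W$ attain the size. Consider a successor $\beta\in W$ of $\alpha_0$, and re-root the cover at the parent of $\beta$. Let $W_\beta$ be the part of $W$ at or below $\beta$. Then $X(W_\beta)$ is simple in the re-rooted cover, because its nodes and edges all belong to the pattern of $X(W)$. Since $\beta$ has time $t-J$, minimality gives $|W_\beta|<M$. Hence $M\le|W|\le\Delta M$.

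By Lemma~\ref{lem:size}, such an example exists with probability $O(Nt_*(2/3)^M)=o(1)$. For given $v$ and $t$, the event $E(v,t,0)$ has probability $o(1)$ by Corollary~\ref{cor:local}. The events $E(v,t,m)$ with $1\le m<M$ have total probability at most $2(Cr+2)y\le\eta/2$. This completes the proof of Lemma~\ref{lem:stab}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Give the children of the root time $t_*$, and fix $\eta>0$.

For the lower bound, the constant sequence $z_t=x^{-\eps}$ is an $\eps$-barrier in the lower setting. Let $Y_v$ indicate that at least $s$ child edges of the root of $\cU_v$ have $A=1$ at all their children. By Lemma~\ref{lem:stab}(i) and Corollary~\ref{cor:local}, $\EE Y_v\ge\theta_v^{-\eps}-o(1)$. If $Y_v=1$ and no child of the root is an error, then $v$ lies in the core.

For the upper bound, let $w_t=1$ for $t\le0$. Obtain $w_{t+1}$ by rounding $\Phi(w_t)+\eps/2$ up to a multiple of $\eps/2$ in each coordinate and truncating at $1$. This sequence is non-increasing, so it is constant after $O(N)$ steps. Its final value $w$ satisfies $w\le\Phi(w)+\eps$, and hence $w_{t_*}\le x^\eps$. The sequence $z_t=1-w_t$ is an $(\eps/2)$-barrier in the upper setting. Now let $Y_v$ indicate that fewer than $s$ child edges of the root have $A=0$ at all their children. Then $\EE Y_v\ge1-\theta_v^\eps-o(1)$. If $Y_v=1$ and no child of the root is an error, then $v$ does not lie in the core.

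As $\eta$ is arbitrary, Lemma~\ref{lem:stab}(ii) gives the first assertion of the theorem.

For the second assertion, Markov's inequality shows that with probability at least $1-\sqrt\eta$, at most $\sqrt\eta\,|U|$ vertices of $U$ have a child that is an error. So it suffices to show that $\sum_{v\in U}Y_v$ has variance $O(|U|)$ in each setting. We use the Efron--Stein inequality~\cite{BLM}, which bounds the variance by the sum of the expected squared changes caused by resampling one variable at a time.

Let $B_j(u)$ be the ball of radius $j$ about $u$. Resampling the mark of $u$ changes the sum by at most $|B_{R+2}(u)\cap U|$. Resampling $e$ changes its state with probability at most $2p_e$, independently of $H-e$. The sum then changes by at most $\sum_{u\in e}|B_{R+2}(u)\cap U|$, with balls taken in $H-e$. By~\eqref{eq:deg} and~\eqref{eq:growth}, the variance is at most
\[
O(1)\sum_{u\in V}\EE|B_{R+2}(u)\cap U|^2\le O(1)\sum_{v\in U}\EE|B_{2R+4}(v)|^2=O(|U|).
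\]
This completes the proof.\qed

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Let $\eps$ be small. For $x\in[0,1]^V$ put $x':=\max\{x-2\eps,0\}$, so that $\lambda_v(x')\ge\lambda_v(x)-2Cr\eps$. Since $s\ge3$ we have $\psi_{s-1}(\lambda)\le\lambda^2$. So $\Phi(x)_v\ge\eps$ implies $\lambda_v(x)\ge\sqrt\eps$, and hence $(1+\delta)\lambda_v(x')\ge\lambda_v(x)$.

For $x=x[1-\delta]$, this gives $\Phi(x')_v\ge x_v=x'_v+2\eps$ whenever $x'_v>0$. Thus $x'\le x^{-\eps}$, and $\theta_v^{-\eps}\ge\theta_v[1-\delta]-2Cr\eps$.

For $x=x^\eps$, it gives $\psi_{s-1}((1+\delta)\lambda_v(x'))\ge\Phi(x)_v\ge x'_v$ whenever $x'_v>0$. Thus $x'\le x[1+\delta]$, and $\theta_v^{\eps}\le\theta_v[1+\delta]+2Cr\eps$. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:host}(b),(c) and Theorem~\ref{thm:ell}(b)]
Put $x(c):=\psi_{s-1}(\lambda(c))$. This is the largest solution of $x=\psi_{s-1}(cx^{r-1})$.

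Suppose first that all degrees lie between $(1-o(1))D$ and $3D$, and let $c_{r,s}<c'<c$. The constant vector $x=x(c')$ satisfies $\Phi(x)\ge x+\eps$ for some fixed $\eps>0$ and all large $N$. Hence $\theta_v^{-\eps}\ge\theta(c')$. Letting $c'\uparrow c$ in Theorem~\ref{thm:main} gives the lower bound in (b).

For the upper bound in (b), the largest coordinate $\bar x$ of $x^\eps$ satisfies $\bar x\le\psi_{s-1}(c\bar x^{r-1})+2\eps$ for large $N$. By compactness, $\bar x$ is at most $x(c)$ plus a quantity that tends to $0$ with $\eps$. This proves (b). Theorem~\ref{thm:ell}(b) is the special case of the host used in Section~3.

For (c), split each vertex of $\cH$ into copies and share out its edges so that all degrees lie between $D$ and $3D$. The new host has at most $N^r$ vertices, and its random subhypergraph is still locally sparse. Identifying the copies maps its core into the core of $\cH_p$. Apply the lower bound above to a set $U$ containing one copy of each vertex.
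\end{proof}

\section{A delayed phase transition}

We now prove Theorem~\ref{thm:sharp}. Let $G$ consist of blocks $V_i$ of size $m$, indexed by $i\in\mathbb Z_L$, with consecutive blocks completely joined. Thus $D=2m$ and $N=mL$. Write $c_*:=c_{2,s}$, and note that $c_*\ge2$. We shall show that a slightly sparse stretch of blocks loses its core, and that the loss then spreads round the whole cycle.

Let the numbers $M_i$ be independent and Poisson with mean $-m^2\log(1-c/D)=cm/2+O(1)$. Place $M_i$ edges with independent uniform ends between $V_i$ and $V_{i+1}$. Merging parallel edges yields $G_{c/D}$, so it suffices to bound the core of this multigraph. Put $c_i:=M_i/m$, and let $n_i$ be the number of core edges between $V_i$ and $V_{i+1}$.

\begin{lemma}\label{lem:cutoff}
Condition on values $M_i$ with all $c_i\in[1/2,c_*]$. There are random $a_i,b_i\in[0,1]$ with the following property, where $x_i:=\psi_{s-1}(c_ia_i+c_{i-1}b_i)$. For each $\zeta\in(0,1)$ there is $\gamma=\gamma(\zeta,s)>0$ such that, for large $m$ and each $i$, with probability at least $1-e^{-\gamma m}$,
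\begin{equation}\label{eq:good}
a_i\le x_{i+1}+\zeta,\qquad b_{i+1}\le x_i+\zeta,\qquad n_i\le M_i(x_i+\zeta).
\end{equation}
\end{lemma}

\begin{proof}
The edges between $V_i$ and $V_{i+1}$ arise from a uniform matching between two pools of $M_i$ half-edges, each half-edge being placed at an independent uniform vertex of its block. Give all half-edges independent uniform heights in $[0,1]$.

While some vertex has between $1$ and $s-1$ remaining half-edges, choose one of them without looking at the heights. Match it to the highest remaining half-edge of the opposite pool, called its \emph{partner}, and remove both. The \emph{level} of a pool is the height of the last partner taken from it, and is initially $1$. Given the history, the remaining heights are independent and uniform below their levels. So partners are uniform, and this procedure peels a multigraph with the correct distribution. Let $a_i$ and $b_i$ be the final levels of the pools at $V_i$ that point to $V_{i+1}$ and $V_{i-1}$ respectively.

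When $j$ edges remain between $V_i$ and $V_{i+1}$, removing one of them multiplies the product of the two levels by the maximum of $j$ independent uniform variables. So this product runs down the order statistics of $M_i$ uniform variables. For every fixed $\chi>0$, Chernoff's bound on a finite grid therefore gives $|a_ib_{i+1}-n_i/M_i|\le\chi/2$ with probability $1-e^{-\Omega(m)}$.

Up to the moment when its degree first falls below $s$, a vertex keeps exactly those of its half-edges that are below the current levels. Hence the final half-edges are those that are below their level and belong to a vertex with at least $s$ such half-edges. For deterministic levels $a,b$ at $V_i$, the number of half-edges of this kind pointing to $V_{i+1}$ has mean $M_i\,a\,\psi_{s-1}(c_ia+c_{i-1}b)+o(m)$. This number is monotone in $a$ and $b$, and changes by at most $s$ when one half-edge is resampled. By the bounded differences inequality~\cite{BLM} on a finite grid, it is concentrated simultaneously for all $a,b$. The same holds at $V_{i+1}$.

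So with probability $1-e^{-\Omega(m)}$ the four numbers
\[
n_i/M_i,\qquad a_ib_{i+1},\qquad a_ix_i,\qquad b_{i+1}x_{i+1}
\]
are within $\chi$ of each other. Take $\zeta':=\psi_{s-1}(\zeta/2)$ and $\chi:=\zeta\zeta'/2$. The third inequality in~\eqref{eq:good} follows at once. The first is trivial unless $a_i\ge\zeta$. In that case $x_i\ge\zeta'$, so $b_{i+1}\ge x_i-\chi/\zeta\ge\zeta'/2$, and hence $a_i\le x_{i+1}+2\chi/\zeta'=x_{i+1}+\zeta$. The second inequality is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Call $i$ \emph{$\zeta$-good} if~\eqref{eq:good} holds. Put $\phi(x):=\psi_{s-1}(c_*x)$. Then $\phi(x)\le x$ for all $x\ge0$ by the definition of $c_*$, and $\phi(x)=O(x^2)$. If $i-1$ and $i$ are $\zeta$-good and $c_{i-1},c_i\le hc_*/2$, then
\begin{equation}\label{eq:front}
x_i\le \phi\Big(h\Big(\frac{x_{i-1}+x_{i+1}}2+\zeta\Big)\Big).
\end{equation}

Choose $\delta\in(0,1)$ with $\phi(x)\le x/3$ on $[0,3\delta]$. Put $J:=\lceil4/\delta\rceil$ and $\zeta:=1/(3J^2)$. Let $L:=\lceil e^{\kappa m}\rceil$, with $0<\kappa\le1/K$, so that $D\ge K\log N$ for large $m$. By Chernoff's bound and Lemma~\ref{lem:cutoff}, we can fix $\kappa$ so small that for every $c\in[c_*,(1+\zeta/2)c_*]$, a.a.s.\ all $c_i$ lie in $[1/2,(1+\zeta)c_*/2]$ and all indices are $\zeta$-good.

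\emph{Some $x_i$ is small.} Let $c:=(1+\eta)c_*$ with $0<\eta\le\zeta/2$, and put $I:=\lceil\eta^{-1}\log(2/\delta)\rceil$. By Stirling's formula, $c_i\le(1-\eta)c_*/2$ with probability at least $\exp(-O(\eta^2)m)$. So this holds at $2I+2$ given consecutive indices with probability at least $\exp(-O(\eta^2I)m)$. Since $\eta^2I\to0$ as $\eta\to0$, we can fix $\eta$ so that this exceeds $e^{-\kappa m/2}$. Then a.a.s.\ such a stretch exists. Choose one as a function of the $M_i$. By Lemma~\ref{lem:cutoff}, a.a.s.\ its indices are $(\eta\delta/2)$-good. Iterating~\eqref{eq:front} with $h=1-\eta$ gives $x_i\le(1-\eta)^I+\delta/2\le\delta$ at the centre of the stretch.

\emph{All $x_i$ are small.} With $h=1+\zeta$, inequality~\eqref{eq:front} gives $x_i\le\frac12(x_{i-1}+x_{i+1})+3\zeta$ for all $i$. So $j\mapsto x_{i+j}+3\zeta j^2$ is convex. If $x_i\le\delta$, it follows that
\[
x_{i+2}\le\delta+\frac2J(1+3\zeta J^2)\le2\delta .
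\]
Then~\eqref{eq:front} yields $x_{i+1}\le \phi(3\delta)\le\delta$. By induction, all $x_i$ are at most $\delta$.

\emph{The core is small.} Fix any $\zeta_1\in(0,\zeta]$. A.a.s.\ all but $o(L)$ indices are $\zeta_1$-good. So~\eqref{eq:front} gives $x_i\le\frac14(x_{i-1}+x_{i+1})+\zeta_1/2$ for all but $o(L)$ indices. Summing, we find $\sum_ix_i\le(\zeta_1+o(1))L$, and hence $\sum_in_i\le(2c_*\zeta_1+o(1))N$. Since $\zeta_1$ is arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:sharp} shows that cores can appear late in regular graphs of logarithmic degree, but it does not say how late. Results on spatial coupling~\cite{KRU,HMU} suggest that the worst threshold over all regular graphs of growing degree is the point at which $G(n,c/n)$ ceases to have an orientation with all out-degrees at most $s-1$. We have not proved this.

Theorem~\ref{thm:main} assumes bounded expected degrees. Splitting vertices removes this assumption in Theorem~\ref{thm:host}(c), but it gives no upper bound. In particular, we do not recover Riordan's results~\cite{Ri} for unbounded kernels, and a common generalisation would be of interest.

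Finally, the form of the peeling rule entered the proof of the stability lemma only through monotonicity and inequality~\eqref{eq:swap}. It would be interesting to know for which other monotone processes on sparse random hypergraphs the branching process prediction remains valid for all time.

\begin{thebibliography}{99}

\bibitem{AiLe} M.~Aizenman and J.~L.~Lebowitz, \emph{Metastability effects in bootstrap percolation}, J. Phys. A \textbf{21} (1988), 3801--3813.

\bibitem{AL} L.~Aronshtam and N.~Linial, \emph{The threshold for $d$-collapsibility in random complexes}, Random Structures Algorithms \textbf{48} (2016), 260--269.

\bibitem{ALLM} L.~Aronshtam, N.~Linial, T.~\L uczak and R.~Meshulam, \emph{Collapsibility and vanishing of top homology in random simplicial complexes}, Discrete Comput. Geom. \textbf{49} (2013), 317--334.

\bibitem{BCZ} E.~Bayraktar, S.~Chakraborty and X.~Zhang, \emph{$k$-core in percolated dense graph sequences}, arXiv:2012.09730.

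\bibitem{BK} J.~van den Berg and H.~Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{CKK} O.~Cooley, M.~Kang and C.~Koch, \emph{The size of the giant high-order component in random hypergraphs}, Random Structures Algorithms \textbf{53} (2018), 238--288.

\bibitem{CKP} O.~Cooley, M.~Kang and Y.~Person, \emph{Largest components in random hypergraphs}, Combin. Probab. Comput. \textbf{27} (2018), 741--762; arXiv:1412.6366.

\bibitem{CLR} O.~Cooley, J.~Lee and J.~B.~Ravelomanana, \emph{Warning Propagation: stability and subcriticality}, preprint, 2021.

\bibitem{DK} S.~Diskin and M.~Krivelevich, \emph{Components, large and small, are as they should be I: supercritical percolation on regular graphs of growing degree}, preprint, 2024.

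\bibitem{HMU} S.~H.~Hassani, N.~Macris and R.~Urbanke, \emph{Threshold saturation in spatially coupled constraint satisfaction problems}, J. Stat. Phys. \textbf{150} (2013), 807--850.

\bibitem{JL} S.~Janson and M.~J.~Luczak, \emph{A simple solution to the $k$-core problem}, Random Structures Algorithms \textbf{30} (2007), 50--62.

\bibitem{Kim} J.~H.~Kim, \emph{Poisson cloning model for random graphs}, Proceedings of the International Congress of Mathematicians, Vol.~III, 2006, 873--897.

\bibitem{KRU} S.~Kudekar, T.~Richardson and R.~Urbanke, \emph{Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC}, IEEE Trans. Inform. Theory \textbf{57} (2011), 803--834.

\bibitem{Mo} M.~Molloy, \emph{Cores in random hypergraphs and Boolean formulas}, Random Structures Algorithms \textbf{27} (2005), 124--135.

\bibitem{PSW} B.~Pittel, J.~Spencer and N.~Wormald, \emph{Sudden emergence of a giant $k$-core in a random graph}, J. Combin. Theory Ser. B \textbf{67} (1996), 111--151.

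\bibitem{Ri} O.~Riordan, \emph{The $k$-core and branching processes}, Combin. Probab. Comput. \textbf{17} (2008), 111--136.

\bibitem{Sk} K.~Skubch, \emph{The core in random hypergraphs and local weak convergence}, arXiv:1511.02048.

\end{thebibliography}
\end{document}
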